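\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\wick}[1]{{:\!#1\!:}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Poincar\'e invariant ultraviolet-finite Hamiltonian approach\\
on the noncommutative Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The regularized field monomials of Bahns, Doplicher, Fredenhagen and Piacitelli
give an ultraviolet finite $S$-matrix on the noncommutative Minkowski space.
Their construction needs an adiabatic cutoff, singles out a Lorentz frame, and
cannot be applied to the free Hamiltonian. We remove these three restrictions
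to all orders of perturbation theory. The approximate limit of coinciding points
is taken in the centre-of-mass frame of the quanta that meet at a vertex. This
reproduces the free Poincar\'e generators, and the resulting interaction can be
completed to a full set of interacting generators with smooth, finite kernels.
The $S$-matrix of the dressed particles exists in the adiabatic limit. It is
unitary and Poincar\'e invariant and has the cluster property.

\section{Introduction}

A very sharp localization of an event requires so much energy that gravity would
hide the event from view. Doplicher, Fredenhagen and Roberts~\cite{dfr} derived
uncertainty relations from this observation. They realized them by coordinates
with $[q^\mu,q^\nu]=iQ^{\mu\nu}$, where the commutators are central, of the order
of the squared Planck length $\lambda_P^2$, and subject to Poincar\'e invariant
conditions. This spacetime and the free fields on it are fully covariant. It has
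no points. Their place is taken by optimally localized states, and these refer to
an observer.

In~\cite{BDFP}, the product of $n$ fields at one point was replaced by the
quantum diagonal map, which evaluates the relative coordinates of $n$ independent
events in optimally localized states. With the resulting monomials as
interaction and an adiabatic switching function $g$, every term of Dyson's series
$S[g]$ is finite. Bahns~\cite{bahns} gives a proof in position space and names two
major drawbacks: Lorentz covariance is lost, and the free Hamiltonian has to be
exempted from the prescription. She also reports divergences in the limit $g\to1$.

Later work has addressed the adiabatic limit. Doplicher, Morsella and
Pinamonti~\cite{DMP} constructed the vacuum expectation values of a related
interaction order by order. Bykov~\cite{bykov} did so for a class of Hamiltonians
containing those of~\cite{BDFP}. All these theories have a preferred frame.
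In~\cite{DMP}, both the adiabatic limit of the $S$-matrix and the existence of a
Lorentz and gauge invariant interaction on this spacetime are left open.

There are two obstacles to Lorentz invariance. First, no optimally localized state
is invariant, and one cannot average over the Lorentz group. We avoid this by
letting the momenta at each vertex choose the observer, which defines covariant
monomials $\wick{\phi^n_C}$. Second, a covariant but nonlocal interaction density
does not commute with itself at spacelike distances, so the usual proof that
Dyson's series is invariant fails. Terms of higher order have to be added to the
Hamiltonian and to the boosts. They must not contain singular energy denominators
or create new divergences. We show that such terms exist.

\begin{theorem}
Let $\phi$ be a scalar field of mass $m>0$, let $\lambda_P>0$ and $n\ge3$. The
following holds in the sense of formal power series in the coupling constant
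$\kappa$.

{\rm(a)} The monomial $\wick{\phi^n_C}$ is a Poincar\'e covariant scalar. The same
prescription, applied to the free energy-momentum tensor, gives exactly the ten
free generators.

{\rm(b)} There are Hermitean series
\begin{align*}
H&=H_0+\frac{\kappa}{n!}\int d\bx\;\wick{\phi^n_C(0,\bx)}+O(\kappa^2),\\
N_i&=N_i^0+\frac{\kappa}{n!}\int d\bx\;x_i\,\wick{\phi^n_C(0,\bx)}+O(\kappa^2),
\end{align*}
which, together with the free momenta and angular momenta, satisfy the commutation
relations of the Poincar\'e algebra, vacuum constants being omitted. All loop
integrals converge absolutely. The kernels are smooth apart from one overall
momentum $\delta$-function and its first derivatives. The tree parts of the
$O(\kappa^2)$ terms tend to zero as $\lambda_P\to0$.

{\rm(c)} After a finite mass renormalization and the passage to dressed particles,
every coefficient of Dyson's series $S[g]$ converges strongly as $g\to1$ on a dense
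invariant domain in Fock space. The limit $S$ is unitary, commutes with the
orthochronous Poincar\'e group, and has the cluster property. Its term of first
order is $-\frac{i\kappa}{n!}\int d^4x\,\wick{\phi^n_C(x)}$.
\end{theorem}

We work in Dirac's instant form of dynamics~\cite{dirac}. The idea of restoring
its commutation relations order by order for a nonlocal vertex goes back to
Kita~\cite{kita}. Recursion relations of this kind, and their dressed form, were
studied by Shebeko and Frolov~\cite{SF}. What is proved here is that the recursion
is solvable at every order within one class of smooth kernels, and that this class
admits a unitary $S$-matrix. For finitely many particles, relativistic Hamiltonians
with the cluster property were constructed by Sokolov and by Coester and
Polyzou~\cite{CP}. Finite invariant amplitudes can also be obtained from Feynman
rules with suitable form factors~\cite{efimov,PS,CC}, but these are not derived
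from the localization properties of quantum spacetime. We borrow the dressing
transformation from~\cite{GS,faddeev}, the smoothing estimates of Section~4 from
the Schr\"odinger theory of~\cite{kato,IO}, and the route from generators to
invariance and clustering from~\cite[Sects.~3.3, 4.4]{weinberg}.

\section{A covariant limit of coinciding points}

The metric has signature $(+,-,-,-)$, and spatial indices are Euclidean. The free
field on the noncommutative Minkowski space is
\[
\phi(q)=\int d\mu(k)\,\big(a^*(k)\otimes e^{ikq}+a(k)\otimes e^{-ikq}\big),
\qquad d\mu(k)=\frac{d\bk}{(2\pi)^3\,2\omega(\bk)} ,
\]
with $\omega(\bk)=\sqrt{\bk^2+m^2}$. A Wick monomial with $l$ creators and $l'$
annihilators is said to lie in the \emph{sector} $(l,l')$. Its momenta
$k=(k_1,\dots,k_{l+l'})$ are on the positive mass shell. With $\epsilon_\nu=1$ for
a creator and $\epsilon_\nu=-1$ for an annihilator, put
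\[
K=(K_0,\bK)=\sum_\nu\epsilon_\nu k_\nu,\qquad
\Pi=\sum_\nu k_\nu,\qquad
u(k)=\frac{\Pi}{\sqrt{\Pi^2}},\qquad \rho=\frac{\Pi^2}{m^2}.
\]
The momentum transfer $K$ may be spacelike or zero. But $\Pi$ is always timelike,
with $\rho\geq1$. Hence $u(k)$ is a smooth four-velocity which transforms
covariantly. We call its rest frame the centre-of-mass frame.

For an observer with four-velocity $u$, let $|p|_u^2=2(p\cdot u)^2-p\cdot p$. By
\cite[Sect.~2]{BDFP}, the quantum diagonal map of this observer is
\begin{equation}\label{diag}
E^{(n)}_u\big(e^{ip_1q_1}\cdots e^{ip_nq_n}\big)
=\exp\Big(-\frac{\lambda_P^2}{2}\sum_\nu|p_\nu-\bar p|_u^2\Big)\,
e^{in\bar p\,\mathfrak q},\qquad \bar p=\frac1n\sum_\nu p_\nu ,
\end{equation}
where $\mathfrak q$ is the mean coordinate. The symbol on the right does not depend
on the value of $Q^{\mu\nu}$, so it defines a function of $\mathfrak q$ for all
values of $Q^{\mu\nu}$.

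We apply $E^{(n)}_{u(k)}$ to the Fourier component with momenta
$p_\nu=\epsilon_\nu k_\nu$ of $\wick{\phi(q_1)\cdots\phi(q_n)}$. We also normalize
each field by the constant $e^{\lambda_P^2m^2/2}$. The result is
\begin{gather}
\wick{\phi^n_C(\mathfrak q)}=\sum_{l=0}^n\binom nl\int\prod_\nu d\mu(k_\nu)\;\gamma(k)\;
a^*(k_1)\cdots a^*(k_l)\,a(k_{l+1})\cdots a(k_n)\otimes e^{iK\mathfrak q},\nonumber\\
\gamma(k)=\exp\frac{\lambda_P^2}{2}\Big(nm^2-\sum_\nu
\big|\epsilon_\nu k_\nu-\tfrac1nK\big|^2_{u(k)}\Big).\label{gamma}
\end{gather}
As in~\cite{bahns}, we work with the symbol $\wick{\phi^n_C(x)}$, obtained by
replacing $\mathfrak q$ by $x$. Up to normalization, $\gamma$ is the only Lorentz
invariant function that agrees with the kernel of~\cite{BDFP} in the
centre-of-mass frame. It is real and unchanged under $\epsilon\to-\epsilon$. Thus
$\wick{\phi^n_C(x)}$ is a Hermitean covariant scalar.

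An invariant kernel cannot decrease along the orbits of the Lorentz group. It can
still decrease in the relative velocities, and this will be enough. In each sector
with $l+l'\geq1$, let $\cD$ be the space of smooth functions $F$ of the spatial
momenta such that, for every multi-index $\alpha$, there is an exponent $a$ with
\begin{equation}\label{class}
|\partial^\alpha F|\le C_{\alpha,N}\;\Pi_0^{\,a}\,\rho^{-N}\qquad\text{for all }N .
\end{equation}
This space is stable under differentiation, and under multiplication by smooth
functions all of whose derivatives are polynomially bounded.

\begin{lemma}
The function $\gamma$ belongs to $\cD$.
\end{lemma}

\begin{proof}
Work in the centre-of-mass frame, and let $\omega_*\ge\sqrt{\Pi^2}/n$ be the largest
energy. If all $\epsilon_\nu$ are equal, then $\bK=0$, and the sum in
(\ref{gamma}) is at least $\omega_*^2-m^2$. Otherwise two of the vectors
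$\epsilon_\nu k_\nu$ have time components differing by more than $\omega_*$, and
the sum is at least $\omega_*^2/2$. In both cases
$\gamma\le C\exp(-\lambda_P^2\Pi^2/4n^2)$, which is an invariant bound. In any
frame the derivatives of the exponent are polynomially bounded, because
$\Pi^2\ge m^2$.
\end{proof}

Now apply the prescription to the free energy-momentum tensor. It multiplies the
kernel of each of the ten free generators by the function $\gamma$ for $n=2$. These
kernels vanish in the sectors $(2,0)$ and $(0,2)$. In the sector $(1,1)$ they are
combinations of $\delta(\bK)$ and its first derivatives, and there
\[
\gamma=\exp\big(\lambda_P^2(m^2-\Pi^2/4)\big)=\exp\big(\lambda_P^2K^2/4\big)=1+O(|\bK|^2).
\]
So all ten generators are unchanged. This proves part (a) of the theorem.

\section{The Poincar\'e generators}

\subsection{Kernels}

We identify a Wick monomial with its kernel relative to $\prod d\mu(k_\nu)$,
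symmetrized in the creators and in the annihilators. Put
$\Delta=(2\pi)^3\delta(\bK)$ and $\Delta_i=\partial\Delta/\partial K_i$. Let $\fg$
be the space of finite sums, over sectors with $l+l'\geq1$, of kernels
$F\,\partial_{\bK}^\alpha\Delta$ with $F\in\cD$. Commutators are defined by Wick's
theorem, with the fully contracted terms omitted. These terms are vacuum constants
and commute with everything.

We shall use the triangle inequality on the mass shell,
\begin{equation}\label{tri}
p\cdot p'\le \frac{2}{m^2}\,(p\cdot p'')(p''\cdot p'),
\qquad\text{in particular}\quad
\omega(p)\le \frac{2}{m^2}\,(p\cdot p'')\,\omega(p'') .
\end{equation}
Note also that $\rho$ is comparable to $\max k_\nu\cdot k_{\nu'}/m^2$.

\begin{lemma}\label{lie}
{\rm(i)} $\fg$ is a Lie algebra, and all loop integrals in its commutators converge
absolutely.

{\rm(ii)} If $X\in\fg$ and $K_jX=0$ for $j=1,2,3$, then $X=b\Delta$ with $b\in\cD$.
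If $F\in\cD$ and $F\Delta=0$, then $F=\sum_jK_jG_j$ with $G_j\in\cD$.
\end{lemma}

\begin{proof}
(i) Contract two vertices with coefficients $F_1,F_2$ along $c\geq1$ lines
$p_1,\dots,p_c$, leaving an external momentum $k_1$. Integrate over $\mathbf p_1$
with the $\delta$-function of the first vertex, after integrating its derivatives by
parts. We obtain a finite sum of terms $G\,\partial^\alpha\Delta$. Each $G$, and
each of its derivatives, is a sum of integrals over $p_2,\dots,p_c$ of products of
derivatives of $F_1$, $F_2$ and $1/\omega(p_1)$.

Let $\sigma$ be the maximum of $p\cdot p'/m^2$ over all external and internal
momenta. Both vertices contain $p_1$, so (\ref{tri}) gives $\sigma\le2\rho_1\rho_2$,
where $\rho_1,\rho_2$ belong to the two vertices. It also shows that all energies are
at most $2\sigma\omega(k_1)$. By (\ref{class}), the integrand is bounded by
$C\omega(k_1)^{2a}\sigma^{2a-N}$ for every $N$, with $a$ independent of $N$. Hence it
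is bounded by
\[
C\,\omega(k_1)^{2a}\,\rho^{-N}\prod_{j=2}^c(p_j\cdot k_1)^{-3}
\]
for every $N$. The integral $\int d\mu(p)\,(p\cdot k_1)^{-3}$ is finite and
independent of $k_1$. Therefore $G\in\cD$.

The same estimate applies to every connected graph with an external line, once the
$\delta$-functions have been used along a spanning tree. So the value of such a graph
does not depend on the order of the contractions. The Jacobi identity then holds graph
by graph, as it does in Wick's theorem.

(ii) Use $(\bK,\bk_2,\bk_3,\dots)$ as coordinates. Fix a smooth radial function
$\chi$ which is $1$ for $|\bK|\le m$ and $0$ for $|\bK|\geq 2m$. For
$X=\sum F_\alpha\partial^\alpha\Delta$, take
\begin{equation}\label{ext}
\begin{split}
b&=\chi(\bK)\,(2\pi)^{-3}\int X\,d\bK=\chi(\bK)\sum_\alpha(-\partial_\bK)^\alpha F_\alpha\big|_{\bK=0},\\
G_j&=\chi(\bK)\int_0^1(\partial_{K_j}F)(\theta\bK,\bk_2,\dots)\,d\theta
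+(1-\chi(\bK))\frac{K_jF}{|\bK|^2}.
\end{split}
\end{equation}
By (\ref{tri}), shifting $\bk_1$ by at most $2m$ changes $\rho$ and $\Pi_0$ by
bounded factors. Hence these functions lie in $\cD$.
\end{proof}

By Section 2, the free generators lie in $\fg$. They act by
\[
[H_0,X]=K_0X,\qquad [P_j,X]=K_jX,\qquad [N^0_i,X]=iD_iX,\qquad
D_i=\sum_\nu\omega(\bk_\nu)\frac{\partial}{\partial k_{\nu,i}} .
\]
Here $D_iK_0=K_i$ and $D_iK_j=\delta_{ij}K_0$. Consequently
$D_i\Delta=K_0\Delta_i$, and we also have $K_j\Delta_i=-\delta_{ij}\Delta$.

\subsection{The recursion}

We look for Hermitean series $H=H_0+\sum_{r\geq1}\kappa^rV_r$ and
$N_i=N^0_i+\sum_{r\geq1}\kappa^rW_{r,i}$ with coefficients in $\fg$. They are to be a
scalar and a vector under $O(3)$, and to satisfy
\begin{gather}
[P_j,H]=0,\qquad [N_i,P_j]=i\delta_{ij}H,\label{lin}\\
[N_i,H]=iP_i,\qquad [N_i,N_j]=-iJ_{ij},\label{nonlin}
\end{gather}
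with the free $P_i$ and $J_{ij}$. By Lemma~\ref{lie}, the linear relations
(\ref{lin}) say that each coefficient has the form
\begin{equation}\label{ansatz}
V=v\Delta,\qquad W_i=i\,(v\Delta_i+z_i\Delta),\qquad v,z_i\in\cD .
\end{equation}
For such a pair,
\begin{equation}\label{linop}
[N_i^0,V]+[W_i,H_0]=i\,(D_iv-K_0z_i)\,\Delta .
\end{equation}
At first order we take $v=\binom nl\gamma/n!$ in the sector $(l,n-l)$, and $z=0$. These
are the terms displayed in the theorem. Since $D_i\gamma=0$, the right side of
(\ref{linop}) vanishes. Also $D_i(\gamma\Delta_j)$ is symmetric in $i,j$. So
(\ref{nonlin}) holds to first order.

At higher orders we shall have to solve $D_iv-K_0z_i=b_i$ on $\bK=0$. Dividing by $K_0$
would give kernels that are singular on the energy shell. We integrate along boosts
instead. The next lemma is the Poincar\'e lemma on the hyperbolic space of observers,
as in van Est's theorem~\cite{vanest}, taken modulo the Lorentz invariant ideal
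\[
\cI=K_0\cD+K_1\cD+K_2\cD+K_3\cD .
\]

Let $\xi(k)\in\mathbb R^3$ be the rapidity vector of $u(k)$. Thus
$\mathbf u=\hat\xi\sinh\tau$, where $\tau=|\xi|$ and $\hat\xi=\xi/\tau$. Let $L(\xi)$
be the pure boost with rapidity $\xi$, and put $k^\theta=L((\theta-1)\xi(k))\,k$. As
$\theta$ runs from $0$ to $1$, this path leads from the centre-of-mass configuration
to $k$.

\begin{lemma}\label{poinc}
Let $b_i\in\cD$ be an $O(3)$-covariant vector such that
$f_{ij}=D_ib_j-D_jb_i\in\cI$. Then
\begin{equation}\label{homotopy}
v(k)=\int_0^1\xi(k)\cdot b(k^\theta)\,d\theta
\end{equation}
is an $O(3)$-invariant element of $\cD$, and $b_i-D_iv\in\cI$.
\end{lemma}

\begin{proof}
We have $\rho(k^\theta)=\rho(k)$ and $\Pi_0(k^\theta)\le\Pi_0(k)$. Since
$e^\tau\le2\Pi_0/m$, all derivatives of $\xi$ and of the matrices $L((\theta-1)\xi)$
are polynomially bounded, uniformly in $\theta$. So the functions
$k\mapsto F(k^\theta)$ satisfy (\ref{class}) uniformly in $\theta$ whenever
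$F\in\cD$. In particular $v\in\cD$, and $v$ is clearly $O(3)$-invariant.

Put $b'_i=b_i-D_iv$. The commutator $[D_i,D_j]$ generates a rotation and so
annihilates $v$. Hence $D_ib'_j-D_jb'_i=f_{ij}$. Along the path $k^\theta$ we have
$\hat\xi\cdot D=d/d\tau$, so (\ref{homotopy}) gives $\xi\cdot b'=0$. From
$D_iu_j=\delta_{ij}\cosh\tau$ we get
\[
D_i\xi_j=\hat\xi_i\hat\xi_j+\tau\coth\tau\,(\delta_{ij}-\hat\xi_i\hat\xi_j).
\]
Applying $D_i$ to $\xi\cdot b'=0$ now yields
$\sum_j\xi_jD_ib'_j=-\tau\coth\tau\;b_i'$. Therefore
$\frac{d}{d\tau}(b'_i\sinh\tau)=\sinh\tau\sum_j\hat\xi_jf_{ji}$, and
\begin{equation}\label{remainder}
b'_i(k)=\int_0^1\frac{\sinh\theta\tau}{\sinh\tau}\,\sum_j\xi_j\,f_{ji}(k^\theta)\,d\theta .
\end{equation}
The factor $\sinh\theta\tau/\sinh\tau$ is smooth in $\xi$, with bounded derivatives.
Write $f_{ji}=K\cdot h_{ji}$, where $h_{ji}$ has four components in $\cD$. Since
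$K(k^\theta)=L((\theta-1)\xi)K(k)$, the components of $K(k)$ can be taken out of the
integral. What remains lies in $\cD$.
\end{proof}

\begin{lemma}\label{step}
Suppose that the coefficients up to order $r-1$ satisfy (\ref{lin}), and satisfy
(\ref{nonlin}) modulo $\kappa^r$. Then there are Hermitean, $O(3)$-covariant
$V_r,W_{r,i}$ of the form (\ref{ansatz}) such that (\ref{nonlin}) holds modulo
$\kappa^{r+1}$. Any Hermitean Lorentz invariant element of $\cD$ may be added to $v$.
\end{lemma}

\begin{proof}
For the truncated series write, modulo $\kappa^{r+1}$,
\[
[N_i,H]=iP_i+\kappa^rB_i,\qquad [N_i,N_j]=-iJ_{ij}+\kappa^rC_{ij}.
\]
At order $r$, the Jacobi identities for $(P_h,N_i,H)$, $(P_h,N_i,N_j)$ and
$(N_i,N_j,H)$ read
\begin{equation}\label{jac}
K_hB_i=0,\qquad K_hC_{ij}=i(\delta_{hi}B_j-\delta_{hj}B_i),\qquad
K_0C_{ij}=-i(D_iB_j-D_jB_i).
\end{equation}
By Lemma~\ref{lie}, the first two give
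\[
B_i=-ib_i\Delta,\qquad C_{ij}=b_i\Delta_j-b_j\Delta_i+c_{ij}\Delta ,
\]
with $O(3)$-covariant $b_i,c_{ij}\in\cD$ defined by (\ref{ext}). Inserting this into
the third gives
\[
(D_ib_j-D_jb_i+K_0c_{ij})\,\Delta=0 .
\]
So $D_ib_j-D_jb_i\in\cI$, again by Lemma~\ref{lie}. Lemma~\ref{poinc} now provides
$v,z_i\in\cD$ with
\begin{equation}\label{solve}
(D_iv-K_0z_i-b_i)\,\Delta=0 .
\end{equation}
By (\ref{linop}), adding the pair (\ref{ansatz}) at order $r$ cancels $B_i$. This
remains true if we average over $O(3)$ and over the permutations of creators and of
annihilators. It also remains true if we take Hermitean parts, because $B_i$ is
anti-Hermitean. Finally, (\ref{solve}) is unaffected if an invariant function is added
to $v$.

It remains to check the second relation in (\ref{nonlin}). The identities (\ref{jac})
hold for the corrected series too, now with $B=0$. So the new defect is
$C_{ij}=c_{ij}\Delta$, with $K_0c_{ij}=0$ on the linear space $\bK=0$. On this space
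$K_0$ is real analytic. For $l\neq l'$ it is nonzero when all momenta vanish. For
$l=l'\ge2$ it is nonzero when two created momenta are nonzero and opposite and the
others vanish. Hence $C_{ij}=0$ outside the sector $(1,1)$. In that sector, $c_{ij}$ is
an $O(3)$-covariant antisymmetric tensor depending on a single vector $\bk$. Reflections
in the planes containing $\bk$ show that it vanishes.
\end{proof}

Induction on $r$ gives $H$ and $N_i$ to all orders. The choice (\ref{homotopy})
vanishes in the centre-of-mass frame, so in that frame no new vertex is added. By
(\ref{solve}), any other choice at order $r$ differs from it, on the shell $K=0$, by a
Lorentz invariant function. We use this freedom only for the mass renormalization below.

\subsection{Dressed particles}

Call a term \emph{dressed} if it lies in a sector with $l,l'\ge2$. Such terms
annihilate the vacuum and the one-particle states. They form a subalgebra of $\fg$,
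because a contraction keeps all creators of the left factor and all annihilators of the
right factor.

\begin{lemma}\label{dress}
Add at each order $r\geq2$ of the recursion the invariant vertex
$\mu_r\wick{\phi_C^2}$. There are real numbers $\mu_r$ and anti-Hermitean $R_r\in\fg$,
invariant under spatial translations and $O(3)$, such that the automorphism
\[
\cdots\, e^{\kappa^2{\rm ad}R_2}\,e^{\kappa\,{\rm ad}R_1}
\]
maps $H$ and $N_i$ to $H_0+\hat V$ and $N_i^0+\hat W_i$, where all coefficients of
$\hat V$ and $\hat W_i$ are dressed. The first coefficient $\hat V_1$ is the dressed
part of $V_1$.
\end{lemma}

\begin{proof}
Suppose this has been achieved below order $r$. Construct the generators at order $r$
by Lemma~\ref{step}, and apply the automorphisms found so far. Write the resulting
coefficients of order $r$ in the form (\ref{ansatz}). Commutators of the lower
coefficients are dressed. So in every sector with $\min(l,l')\le1$, relation
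(\ref{nonlin}) reduces to
\begin{equation}\label{hom}
(D_iv-K_0z_i)\,\Delta=0 .
\end{equation}

Consider first the sector $(1,1)$, which is absent for $r=1$. On the diagonal $\bK=0$
we have $K_0=0$, and the $D_i$ are tangent to it. By (\ref{hom}), $v$ is a real
constant there, and we choose $\mu_r$ to cancel it. This change at order $r$ passes
unaltered through the earlier automorphisms and preserves (\ref{hom}) in all sectors.
Now $V=0$ in the sector $(1,1)$, and $W_i$ commutes with $P_j$. So $W_i$ is the second
quantization of a real vector function $y_i(\bk)$, which is radial by covariance. Hence
$y_i=-\omega\,\partial_i\zeta$ for a real radial function $\zeta$ with polynomially
bounded derivatives. Take the second quantization of $i\zeta$ as the $(1,1)$ part of
$R_r$. It commutes with $H_0$ and satisfies $[R_r,N_i^0]=-W_i$.

In the other sectors with $\min(l,l')\le1$, let $p_+$ and $p_-$ be the sums of the
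created and of the annihilated momenta. Then $K\cdot\Pi=p_+^2-p_-^2$ has modulus at
least $m^2$. On $\bK=0$ it equals $K_0\Pi_0$. Therefore
\[
R_r=\frac{\Pi_0}{K\cdot\Pi}\;v\Delta
\]
belongs to $\fg$, is anti-Hermitean, and satisfies $[R_r,H_0]=-V$. After conjugation,
$V=0$ in these sectors. Relations (\ref{lin}) and (\ref{nonlin}) then give
$K_jW_i=K_0W_i=0$, and so $W_i=0$ as well. At order $r$, this choice of $R_r$ leaves the
dressed sectors unchanged.
\end{proof}

To finish part (b), we consider the limit $\lambda_P\to0$. By induction, $V_r$ and $W_r$
have at most $r(n-2)+2$ legs. The terms with exactly this number form the \emph{tree
part}. They arise only from single contractions of tree parts of lower order, and the
mass counterterms do not contribute to them. Single contractions, the operations
(\ref{ext}), (\ref{homotopy}), (\ref{remainder}) and the averages do not involve
$\lambda_P$. They are defined for arbitrary smooth coefficient functions, and are
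continuous for locally uniform convergence with all derivatives. In this sense
$\gamma\to1$ as $\lambda_P\to0$.

For $\gamma=1$, the single contractions in $[W_{1,i},V_1]$ and $[W_{1,i},W_{1,j}]$
vanish, because $\phi$ commutes with itself at equal times. Our solution $(v,z)$ depends
linearly on the distributions $(B,C)$. So its tree part tends to zero for $r=2$. For
$r\geq3$, every commutator in $B$ and $C$ has a factor of order at least two, and the
same follows by induction. At tree level, $H$ thus tends to the Hamiltonian of the local
$\phi^n$ theory.

\section{Dyson's series}

The dressed generators act on the Fock space of the physical particles, and no spatial
cutoff is needed. Write $X(t)=e^{itH_0}Xe^{-itH_0}$. For an integrable switching function
$g:\mathbb R\to[0,1]$, put
\[
H_I^g(t)=\sum_{r\ge1}(\kappa g(t))^r\,\hat V_r(t),\qquad
S[g]=I+\sum_{j\geq1}(-i)^j\!\!\int\limits_{t_1>\dots>t_j}\!\!dt_1\cdots dt_j\;
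H_I^g(t_1)\cdots H_I^g(t_j).
\]
All statements below concern the coefficients of the powers of $\kappa$.

We use wave functions in $L^2(d\bk_1\cdots d\bk_p)$, not necessarily symmetric, with
position operators $\bx_\nu=i\nabla_{\bk_\nu}$. The change of measure preserves $\cD$.
Let $\cH^s$ be the Sobolev space of order $s\in\mathbb N_0$ in the positions. Let $\cF$
be the space of Fock vectors with finitely many particles whose components lie in every
$\cH^s$. We call a map between wave functions \emph{tame} if for each $s$ it is bounded
from some $\cH^{s'}$ to $\cH^s$.

Let $T$ have the kernel $F\Delta$, with $F\in\cD$ and $l,l'\geq1$, and let it act on the
first $l'$ of $p$ particles. Then $T$ is tame. Indeed, let $e$ and $e'$ be the total
outgoing and incoming energies, including the spectators. By (\ref{tri}), both $e$ and
$\Pi_0$ are at most $C\rho e'$. So for large $s'$ the kernel of $e^s\,T\,e'^{\,-s'}$ is
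bounded by $C\Delta\prod_\nu\omega(\bk_\nu)^{-4}$, and Schur's test applies.

For a pair $A=\{\nu,\nu'\}$ of particles, put $w_A=(1+|\bx_\nu-\bx_{\nu'}|^2)^{-1}$. If
both particles are created, or both are annihilated, the differential operator
$w_A^{-1}$ commutes with $\Delta$. For a dressed term we therefore have
\begin{equation}\label{factor}
T=w_{\{1,2\}}\,T'\,w_{\{1,2\}},
\end{equation}
where $T'$ has a kernel of the same kind and so is tame.

\begin{lemma}\label{smooth}
Let $A,A'$ be pairs of particles. For every $s$ there is an $s'$ such that the following
maps are bounded:
\begin{align*}
\Psi&\mapsto w_Ae^{-itH_0}\Psi, &\cH^{s'}&\to L^2(\mathbb R;\cH^s),\\
\Psi(\cdot)&\mapsto\int_{t'<t}w_Ae^{-i(t-t')H_0}w_{A'}\Psi(t')\,dt',
&L^2(\mathbb R;\cH^{s'})&\to L^2(\mathbb R;\cH^s),\\
\Psi(\cdot)&\mapsto\int e^{itH_0}w_A\Psi(t)\,dt, &L^2(\mathbb R;\cH^{s'})&\to\cH^s .
\end{align*}
The same holds with $t'>t$ in the second map.
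\end{lemma}

\begin{proof}
We first show that, for $\eta\in\{0,1\}$ and uniformly in $\mathbf y,\mathbf p$,
\begin{equation}\label{disp}
\Big|\int d\bk\;
\frac{e^{i\bk\cdot\mathbf y-it(\omega(\bk)+\eta\,\omega(\mathbf p-\bk))}}
{\big(\omega(\bk)\,\omega(\mathbf p-\bk)^\eta\big)^{16}}\Big|\le C(1+|t|)^{-3/2}.
\end{equation}
It suffices to take $|t|\geq1$. Write the exponent as $-itf(\bk)$, and use a smooth
partition of unity subordinate to cubes of a fixed size. On the cube centred at $\bk_c$,
the Hessian of $f$ is at least $\beta=c\,\omega(\bk_c)^{-3}$. All derivatives of $f$ of
order at least two are uniformly bounded. If $\bk_0$ minimizes $|\nabla f|$ on the closed
cube, then $|\nabla f(\bk)|\geq\beta|\bk-\bk_0|/2$ there. Cut off smoothly a ball of
radius of order $|t|^{-1/2}$ around $\bk_0$. Outside it, two integrations by parts
produce the factor $C(|t|\beta^2|\bk-\bk_0|^2)^{-2}$. Ball and complement together
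contribute at most $C\beta^{-4}\omega(\bk_c)^{-16}|t|^{-3/2}$. This is summable over the
cubes, which proves (\ref{disp}).

Next put $M_A=w_A\prod_{\nu\in A}\omega(\bk_\nu)^{-8}$. The operators $\omega^8$ are
differential operators, derivatives commute with $H_0$, and every derivative of $w_A$ is
bounded by a multiple of $w_A$. By Leibniz' rule we can therefore move all derivatives
onto $\Psi$, and it suffices to prove
\begin{equation}\label{double}
\iint\big|\langle\Phi(t),M_Ae^{-i(t-t')H_0}M_{A'}^*\Psi(t')\rangle\big|\,dt\,dt'
\le C\,\|\Phi\|\,\|\Psi\|
\end{equation}
in $L^2(\mathbb R;L^2)$. Indeed, the case $A=A'$ of (\ref{double}) bounds the map
$\Psi(\cdot)\mapsto\int e^{itH_0}M_A^*\Psi(t)\,dt$, and hence also its adjoint:
\begin{equation}\label{kato}
\int\|M_Ae^{-itH_0}\Psi\|^2\,dt\le C\|\Psi\|^2 .
\end{equation}
There are three cases.

If $A=A'$, fix the total momentum $\mathbf p$ of the pair. The function
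$(1+|\bx|^2)^{-1}$ is square integrable on $\mathbb R^3$. So (\ref{disp}) with $\eta=1$
bounds the Hilbert--Schmidt norm in the relative coordinate, and
$\|M_Ae^{-itH_0}M_A^*\|\le C(1+|t|)^{-3/2}$. This is integrable in $t$, and
(\ref{double}) follows.

If $A=\{1,2\}$ and $A'=\{1,3\}$, move the functions of $\bk_3$ to the far left and those
of $\bk_2$ to the far right. At fixed $\bx_2,\bx_3$, what remains is
$w_Ae^{-it\omega(\bk_1)}\omega(\bk_1)^{-16}w_{A'}$. Its Hilbert--Schmidt norm in $\bx_1$
obeys the same bound, by (\ref{disp}) with $\eta=0$.

If $A$ and $A'$ are disjoint, then $M_A(t)$ commutes with $M_{A'}(t')^*$. The matrix
element in (\ref{double}) equals
\[
\big\langle M_{A'}(t')\,e^{itH_0}\Phi(t),\;M_A(t)\,e^{it'H_0}\Psi(t')\big\rangle .
\]
The Cauchy--Schwarz inequality in $(t,t')$ and (\ref{kato}) give (\ref{double}).
\end{proof}

We can now prove part (c).

\paragraph{The adiabatic limit.}
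By (\ref{factor}), each coefficient of $S[g]$ of positive order, applied to a
$p$-particle vector, is a finite sum of terms
\begin{equation}\label{chain}
\int\limits_{t_1>\dots>t_j}\prod_i g(t_i)^{r_i}dt_i\;\;
e^{it_1H_0}\,wT_1w\,e^{-i(t_1-t_2)H_0}\,wT_2w\cdots wT_jw\,e^{-it_jH_0}\Psi .
\end{equation}
Here the $T_i$ are tame and each $w$ stands for some $w_A$. This is a composition of the
maps in Lemma~\ref{smooth}, of tame maps, and of multiplications by powers of $g$. The
multiplications are contractions on $L^2(\mathbb R;\cH^s)$, and they converge strongly to
the identity when $g\to1$ pointwise. So the coefficients of $S[g]$ are tame uniformly in
$g$, and they converge on $\cF$ in every Sobolev norm. The limit $S$ maps $\cF$ to $\cF$
and does not depend on how $g$ tends to $1$.

The same argument applies to the anti-time-ordered series $S[g]^*$. For integrable $g$ we
have $S[g]^*S[g]=S[g]S[g]^*=I$. The uniform bounds allow us to pass to the limit in these
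products, so
\[
S^*S=SS^*=I\quad\text{on }\cF .
\]
We write $U(t,t')$ for the series whose switching function is the characteristic function
of $[t',t]$, allowing infinite endpoints.

\paragraph{Poincar\'e invariance.}
Each $S[g]$ commutes with spatial translations and with $O(3)$. A time translation shifts
$g$, so it leaves the limit $S$ invariant. It remains to treat the boosts.

Let $\mathbf x$ be the position of an incoming particle. Integration by parts shows that
each term of $\hat W_i$ has the form $Tx_i+T''$, where $T$ and $T''$ are dressed terms with
kernels in $\cD\Delta$. Similarly, an outgoing position can be moved through $T$, becoming
an incoming position, at the cost of a term $T''$. So $\hat V$ and $\hat W_i$ act
continuously on Schwartz wave functions. Their operator commutators agree with those of
$\fg$, since no fully contracted terms occur.

Relation (\ref{nonlin}) gives $[H_0,\hat W_i]+[\hat V,N_i^0+\hat W_i]=0$. Now
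$N_i^0(t)=N_i^0+tP_i$, and $\hat V$ commutes with $P_i$. It follows that
\[
\frac{d}{dt}\big(N_i^0+\hat W_i(t)\big)=-i\,\big[\hat V(t),N^0_i+\hat W_i(t)\big].
\]
Hence, on Schwartz wave functions and for finite times,
\begin{equation}\label{intertwine}
\big(N^0_i+\hat W_i(t)\big)\,U(t,t')=U(t,t')\,\big(N^0_i+\hat W_i(t')\big).
\end{equation}

Let $\cF_0\subset\cF$ consist of the smooth wave functions with compact momentum support on
which no two momenta coincide. Put $\mathbf y=\bx_1-\bx_2$ and
$\mathbf v=\nabla\omega(\bk_1)-\nabla\omega(\bk_2)$. For a wave function $\Psi$ with such a
support, $\mathbf v$ does not vanish on it, and
\[
t\,e^{-itH_0}\Psi=\mathbf y\cdot e^{-itH_0}\frac{\mathbf v\Psi}{|\mathbf v|^2}
-e^{-itH_0}\,\mathbf y\cdot\frac{\mathbf v\Psi}{|\mathbf v|^2}.
\]
Using this twice shows that $w_{\{1,2\}}e^{-itH_0}\Psi=O(t^{-2})$ in every Sobolev norm.
Moving the factor $x_i$ of $\hat W_i$ through $e^{-itH_0}$ costs one power of $t$. By
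(\ref{factor}), $\hat W_i(t)\Psi=O(|t|^{-1})$ in every Sobolev norm for $\Psi\in\cF_0$.

Take matrix elements of (\ref{intertwine}), and let $t\to\infty$ and $t'\to-\infty$. Since
$U(t,t')$ is uniformly tame, we obtain
\[
\langle N_i^0\Phi,S\Psi\rangle=\langle\Phi,SN_i^0\Psi\rangle,\qquad\Phi,\Psi\in\cF_0 .
\]
The free boosts preserve $\cF_0$, and their orbits there are differentiable in every Sobolev
norm. So $\langle e^{i\tau N^0_i}\Phi,Se^{i\tau N^0_i}\Psi\rangle$ is independent of $\tau$.
Finally, $\cF_0$ is dense in $\cF$, and both $S$ and the boosts are tame. Hence $S$ commutes
with the boosts on $\cF$.

\paragraph{The cluster property.}
Let $\Phi_1,\Phi_2,\Psi_1,\Psi_2\in\cF$ have Schwartz components. Write $\times$ for the
product of Fock vectors, defined by multiplying their creation operators, and let the
superscript $\mathbf a$ denote a spatial translation. We claim that
\begin{equation}\label{cluster}
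\lim_{|\mathbf a|\to\infty}\big\langle\Phi_1\times\Phi_2^{\mathbf a},\,
S\,(\Psi_1\times\Psi_2^{\mathbf a})\big\rangle
=\langle\Phi_1,S\Psi_1\rangle\,\langle\Phi_2,S\Psi_2\rangle .
\end{equation}

For every pair $A$ and every $s$, the function
$t\mapsto\|w_Ae^{-itH_0}(\Psi_1\otimes\Psi_2^{\mathbf a})\|_{\cH^s}$ has a square integrable
majorant independent of $\mathbf a$. For a pair within one cluster this follows from
Lemma~\ref{smooth}. For a pair with one particle in each cluster, apply (\ref{disp}) with
$\eta=0$ to the first particle. This bounds the wave function by $C(1+|t|)^{-3/2}$ in the
supremum norm in its position and the $L^2$ norm in the others, and $w_A$ is square
integrable in that position. The same holds for $\Phi_1\otimes\Phi_2^{\mathbf a}$. Now
\[
S-U(t,-t)=\big(U(\infty,t)-I\big)U(t,-\infty)+U(t,-t)\big(U(-t,-\infty)-I\big).
\]
By (\ref{chain}) and its adjoint, the matrix element of this difference tends to zero as
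$t\to\infty$, uniformly in $\mathbf a$. It therefore suffices to prove (\ref{cluster}) for
$U(t,-t)$ with $t$ finite.

Expand this operator by Wick's theorem. By the proof of Lemma~\ref{lie}, each connected
component of a graph has a kernel in $\cD\Delta$. Suppose that a component, or an
uncontracted line, touches both clusters. Then the graph contains a factor
$e^{i\mathbf a\cdot\mathbf p}$, where the momentum $\mathbf p$ is not fixed by the
$\delta$-functions. It tends to zero by the Riemann--Lebesgue lemma. The remaining graphs add
up to the product in (\ref{cluster}).

\paragraph{The first order.}
The terms of $V_1$ that are not dressed have $K_0\neq0$ on $\bK=0$, so their time integrals
vanish. Thus the first order of $S$ is
\[
-i\kappa\int dt\,\hat V_1(t)=-\frac{i\kappa}{n!}\int d^4x\;\wick{\phi_C^n(x)} .
\]
This completes the proof of the theorem.

Since $\gamma>0$, the first order is nonzero for every $n\geq4$. For $n=4$, formula
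(\ref{gamma}) gives the elastic amplitude at centre-of-mass energy $M$ as
\[
-i\kappa\,e^{-\lambda_P^2(M^2-4m^2)}+O(\kappa^2).
\]
The Gaussian damping found in~\cite{BDFP} now depends only on the invariant mass of the
collision.

\section{Conclusion}

For massive scalar fields, the ultraviolet finiteness of the Hamiltonian approach is
compatible with Poincar\'e invariance, unitarity and the adiabatic limit at every order. The
same prescription also applies to the free part of the theory. Apart from the statement on
$\lambda_P\to0$, Sections 3 and 4 use only that the vertex is Hermitean, Lorentz invariant
and of class $\cD$. They therefore cover polynomial interactions and other form factors as
well.

The result has several limitations. It concerns formal power series, and we make no claim
about their convergence. The observer in (\ref{diag}) depends on the momenta of the field, so
our prescription acts on field monomials and is not one positive map on the algebra of
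quantum spacetime. As in local field theory, invariance leaves the freedom of an invariant
vertex at each order. The local limit has been established only at tree level, and we have not
shown that the loop corrections approach those of the renormalized local theory. Massless
fields are not covered, since the centre-of-mass frame can then degenerate. The part of the
problem in~\cite{DMP} that concerns gauge invariance remains open.

\end{document}
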